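\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title[Reflections and fiber-type curves]{Reflections and fiber-type curves:\\
a short proof for an affine Zariski pair of nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cogolludo-Agust\'in and Elduque found a Zariski pair of affine nodal curves, each made of
two fibers of $x^6+y^6+6xy$. The fundamental group of one complement is free, and that of
the other is a non-free extension of $\FF_2$ by $\FF_2$. We give a short proof of their
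theorem, including the presentation of the second group, that needs no braid monodromy
computation, picture or computer. It consists of sliding a single meridian onto the mirrors
of the reflections that preserve the polynomial. Their projective Zariski pair and their
list of Zariski pairs in this pencil are recovered as consequences.
\end{abstract}

\maketitle

\section{Introduction}

A plane curve is of \emph{fiber type} if it is a finite union of members of a pencil.
Cogolludo-Agust\'in and Elduque proved in~\cite{CE-free} that a plane curve has this form
whenever the fundamental group of its complement is a free product of cyclic groups, and
they determined the group for unions of generic members in~\cite{CE-generic}. In~\cite{CE}
they showed that, once singular members are allowed, the topology of those members does not
decide whether the group is such a free product. The purpose of this paper is to give a
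simpler proof of that result.

Recall that two curves in $\PP^2$ form a \emph{Zariski pair}~\cite{Artal} if their
embeddings in regular neighborhoods are homeomorphic while their embeddings in $\PP^2$ are
not. Two curves in $\CC^2$ form an \emph{affine Zariski pair} if this happens after taking
closures and adding the line at infinity $L_\infty$. The example in~\cite{CE} is
$$
f(x,y)=x^6+y^6+6xy,\qquad D_1=f^{-1}(\{4,-4\}),\qquad D_2=f^{-1}(\{4,4i\}).
$$
The following is their main theorem \cite[Theorems 1.1 and 4.1]{CE}, which we prove in
section~\ref{sec:affine}. Here $\FF_n$ is the free group of rank $n$ and
$[a,b]=aba^{-1}b^{-1}$.

\begin{thm}\label{thm:main}
The curves $D_1$ and $D_2$ are nodal of degree $12$ and form an affine Zariski pair.
The group $\pi_1(\CC^2\setminus D_2)$ is free of rank $2$. The group
\begin{equation}\label{eq:pres}
\pi_1(\CC^2\setminus D_1)\cong
\langle \alpha,\beta,u,v : [u,\alpha]=[v,\beta]=1,\ u=[v,\alpha],\ v=[u,\beta]\rangle
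\end{equation}
is an extension of the free group on $\alpha,\beta$ by the free group on $u,v$, and it is
not free.
\end{thm}

The proof in~\cite{CE}, which is the only one we know of, divides $\CC^2$ by a group of
order four. This turns each $D_j$ into a configuration of two cubics and two lines. The braid
monodromy of each configuration is computed, the Zariski--Van Kampen method is applied, and
the resulting presentations are carried back through two subgroups of index two.

Our proof finds no relation in this way. We base loops at the origin, so that the six
reflections preserving $f$ act on the fundamental group. If a meridian can be slid onto the
mirror of a reflection, then that reflection fixes it. An elementary computation
(Lemma~\ref{lem:slide}) gives such slides for both curves at once. For $D_2$, it shows that
the group is generated by two meridians, and freeness follows. For $D_1$, it shows that a
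subgroup $S\cong S_3$ acts trivially on the group, so we may divide by $S$. The identity
$$
f=(x^3+y^3)^2-2(xy)^3+6xy
$$
shows that the quotient is a bundle of once-punctured tori over $\CC\setminus\{\pm4\}$, and
\eqref{eq:pres} is the usual presentation of the group of this bundle.

The example, the statements, the symmetry $\rho$ of section~\ref{sec:pencil} and the idea of
passing to a finite quotient of the plane are all due to~\cite{CE}. Coverings and symmetries
were used earlier to compute groups of curves, for instance in~\cite{Oka,AC}, and moving
meridians along with a line is the principle behind the Zariski--Van Kampen method. What we
add is Lemma~\ref{lem:slide} and the choice of a quotient that leaves the group unchanged.

Section~\ref{sec:more} is not needed for Theorem~\ref{thm:main}. There we deduce the other
two theorems in the introduction of~\cite{CE}, on the projective pair
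(Theorem~\ref{thm:proj}) and on arbitrary unions of fibers (Corollary~\ref{cor:list}).

\section{Preliminaries}

\subsection{Straight meridians}
Let $D\subset\CC^2$ be a reduced curve that does not contain the origin $O$. Fundamental
groups are based at $O$.

\begin{dfn}
A point $P\in D$ is \emph{visible} if the segment $\{\tau P: 0\le\tau<1\}$ misses $D$, and
$P$ is a smooth point of $D$ at which the complex line $OP$ is transversal to $D$. Its
\emph{straight meridian} $\mu_P\in\pi_1(\CC^2\setminus D)$ is the class of the loop $wP$,
where $w\in\CC$ runs along $[0,1-\varepsilon]$, once counterclockwise around
$|w-1|=\varepsilon$, and back to $0$, for small $\varepsilon>0$.
\end{dfn}

\begin{lemma}\label{lem:meridians}
Straight meridians have the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:equiv} If $g\in\GL_2(\CC)$, then $g_*\mu_P=\mu_{gP}$ in
$\pi_1(\CC^2\setminus gD)$.
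\item\label{it:path} The class $\mu_P$ is constant along any path of visible points.
\item\label{it:gen} If a line through $O$ meets $D$ in $\deg D$ distinct points, all of them
visible, then their straight meridians generate $\pi_1(\CC^2\setminus D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{it:equiv} is clear. Along a path $P_\lambda$ of visible points, transversality and
compactness allow us to use a single $\varepsilon$. The loops $wP_\lambda$ then form a based
homotopy, which proves~\ref{it:path}. For~\ref{it:gen} we use Zariski's theorem
\cite[Chapter 4, \S3]{Dimca}: if a line $L$ meets a reduced curve $C\subset\PP^2$ in
$\deg C$ distinct points, then $\pi_1(L\setminus C)\to\pi_1(\PP^2\setminus C)$ is onto. It
applies to the given line and $C=\overline D\cup L_\infty$, and the straight meridians form
a basis of $\pi_1(L\setminus C)$.
\end{proof}

\subsection{Finite quotients}
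We recall Armstrong's theorem~\cite{Armstrong}. Let a group $\Gamma$ act properly
discontinuously on a simply connected manifold $Z$, and let $z\in Z$. Send $g\in\Gamma$ to
the projection of a path from $z$ to $gz$. This defines an epimorphism
$\Gamma\to\pi_1(Z/\Gamma)$, whose kernel is generated by the elements that have a fixed point.

\begin{lemma}\label{lem:quotient}
Let $S$ be a finite group of homeomorphisms of a connected manifold $X$, fixing a point $O$.
Suppose that the fixed set of each element of $S$ is path-connected and that $S$ acts
trivially on $\pi_1(X,O)$. Then $\pi_1(X)\to\pi_1(X/S)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of all lifts of elements of $S$ to the universal cover
$\widetilde X$. Identify $S$ with the stabilizer of one point over $O$. Then
$\Gamma=\pi_1(X,O)\rtimes S$, and this product is direct by hypothesis. Hence $S$ is the
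stabilizer of every point over $O$.

Suppose that a lift $\tilde g$ of $g\in S$ fixes a point $\widetilde P$. Join the image of
$\widetilde P$ to $O$ inside the fixed set of $g$. The lift of this path starting at
$\widetilde P$ is fixed pointwise by $\tilde g$, so $\tilde g\in S$. Thus the elements of
$\Gamma$ with a fixed point are exactly those of $S$. Since $X/S=\widetilde X/\Gamma$,
Armstrong's theorem gives $\pi_1(X/S)=\Gamma/S=\pi_1(X)$.
\end{proof}

\subsection{The pencil and its symmetries}\label{sec:pencil}
Write $F_b=f^{-1}(b)$, and $X_B=\CC^2\setminus f^{-1}(B)$ for a finite set $B\subset\CC$. Put
$$
\Sigma=\{\pm4,\pm4i\},\qquad B_1=\{4,-4\},\qquad B_2=\{4,4i\}.
$$
The critical points of $f$ are $O$ and the points $(x,-x^5)$ with $x^{24}=1$, where
$f=-4x^6$. The Hessian $900x^4y^4-36$ vanishes at none of them. So $F_0$ has one node, $F_b$
has six nodes if $b\in\Sigma$, and the other fibers are smooth.

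The closures $\overline F_b=\{x^6+y^6+6xyz^4=bz^6\}$ meet each other and $L_\infty$ exactly
at the six points $z=x^6+y^6=0$. Near each of them, in the chart $x=1$, the functions $z$ and
$w=1+y^6+6yz^4$ are local coordinates in which
\begin{equation}\label{eq:infinity}
L_\infty=\{z=0\},\qquad \overline F_b=\{w=bz^6\}.
\end{equation}

For $\omega^6=1$ and $\zeta=e^{2\pi i/24}$, define
$$
r_\omega(x,y)=(\omega^{-1}y,\omega x),\qquad \rho(x,y)=(\zeta x,\zeta^5y).
$$
The map $r_\omega$ is a reflection with mirror $y=\omega x$, and
\begin{equation}\label{eq:sym}
f\circ r_\omega=f,\quad f\circ\rho=if,\quad
r_1r_\omega(x,y)=(\omega x,\omega^{-1}y),\quad \rho\, r_\omega\rho^{-1}=r_{\zeta^4\omega}.
\end{equation}

On the $x$-axis we have $f=x^6$. If $B\subset\Sigma$, this axis meets $f^{-1}(B)$ in
$6\cdot\#B$ distinct points of the same modulus, so all of them are visible. We call their
straight meridians the \emph{axis meridians}. By Lemma~\ref{lem:meridians}\ref{it:gen}, they
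generate $\pi_1(X_B)$.

\section{The Zariski pair of affine nodal curves}\label{sec:affine}

\subsection{Sliding a meridian onto a mirror}

\begin{lemma}\label{lem:slide}
Let $4\in B\subset\Sigma$, and let $\mu\in\pi_1(X_B)$ be the straight meridian of
$P_0=(4^{1/6},0)$. Then $r_\omega$ fixes $\mu$ in each of the following cases:
\begin{enumerate}[label=\rm(\alph*)]
\item $\omega=1$;
\item $\omega=-1$ and $-4\notin B$;
\item $\omega=e^{\pm2\pi i/3}$ and $\pm4i\notin B$, with the same sign in both places.
\end{enumerate}
\end{lemma}

\begin{proof}
By parts~\ref{it:equiv} and~\ref{it:path} of Lemma~\ref{lem:meridians}, it is enough to join
$P_0$ to the mirror $y=\omega x$ by a path of visible points of $F_4$. We look for one of the
form $P_\lambda=(x,\omega\lambda x)$, with $0\le\lambda\le1$. This point lies on $F_4$, with
$OP_\lambda$ transversal to $F_4$ there, exactly when $x$ is a simple root of
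\begin{equation}\label{eq:line}
(1+\lambda^6)x^6+6\omega\lambda x^2=4.
\end{equation}

Let $\omega=\pm1$. By Descartes' rule of signs, \eqref{eq:line} has exactly one positive root
$x(\lambda)$ and it is simple, so it depends continuously on $\lambda$. On the segment
$[O,P_\lambda)$ the function $f$ is real and smaller than $4$, and it is non-negative if
$\omega=1$. So it takes no value in $B$, and $P_\lambda$ is visible.

Let $\omega=e^{\pm2\pi i/3}$, and let $H$ be the open half-plane, upper or lower, that
contains $\omega$. The hypothesis says that $H\cap B=\emptyset$. In the variable
$\xi=\omega x^2$, equation~\eqref{eq:line} reads
$$
(1+\lambda^6)\xi^3+6\lambda\xi=4.
$$
The left-hand side has positive derivative on $\RR\setminus\{0\}$. So this cubic has one
simple real root and two distinct conjugate roots. Let $\xi(\lambda)$ be the root in $H$. It
is continuous and $\xi(0)=4^{1/3}\omega$. Let $x(\lambda)$ be the continuous square root of
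$\xi(\lambda)/\omega$ with $x(0)=4^{1/6}$, which is a simple root of~\eqref{eq:line}. For
$\lambda>0$ and $0<\tau<1$,
$$
f(\tau P_\lambda)=\tau^6(1+\lambda^6)\xi^3+6\tau^2\lambda\xi
=4\tau^6+6\lambda(\tau^2-\tau^6)\,\xi\ \in H.
$$
Hence $P_\lambda$ is visible.
\end{proof}

\subsection{The free group}

\begin{prop}\label{prop:free}
The map $f_*:\pi_1(X_{B_2})\to\pi_1(\CC\setminus B_2)\cong\FF_2$ is an isomorphism.
\end{prop}

\begin{proof}
Let $B$ be $\{4,4i\}$ or $\{4,-4i\}$. By Lemma~\ref{lem:slide}, $\mu$ is fixed by $r_1$, by
$r_{-1}$, and by $r_\omega$ for one primitive cube root of unity $\omega$. The products
$r_1r_{-1}$ and $r_1r_\omega$ generate the group of maps $(\eta x,\eta^{-1}y)$ with
$\eta^6=1$. This group is transitive on the six points of $F_4$ on the $x$-axis. So the six
axis meridians of $F_4$ are equal in $\pi_1(X_B)$.

The map $\rho^{-1}$ preserves the $x$-axis, and it takes $X_{B_2}$ to $X_{\{4,-4i\}}$ and
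$F_{4i}$ to $F_4$. So the six axis meridians of $F_{4i}$ are also equal in $\pi_1(X_{B_2})$.
Therefore $\pi_1(X_{B_2})$ is generated by two elements. The map $f$ sends them to the
meridians of $4$ and $4i$ along the segments from $0$, which form a free basis of
$\pi_1(\CC\setminus B_2)$. Hence they satisfy no relation, and $f_*$ is an isomorphism.
\end{proof}

\subsection{The non-free group}
Let $S\cong S_3$ be the group generated by the three reflections $r_\omega$ with
$\omega^3=1$. Its ring of invariants is $\CC[xy,x^3+y^3]$, so the quotient map by $S$ is
$$
\psi:\CC^2\to\CC^2,\qquad \psi(x,y)=(p,s)=(xy,\,x^3+y^3).
$$
We have $f=h\circ\psi$ with $h(p,s)=s^2-2p^3+6p$. Thus $X_{B_1}/S$ is
$Y=\CC^2\setminus h^{-1}(B_1)$.

\begin{prop}\label{prop:quotient}
The map $\psi_*:\pi_1(X_{B_1})\to\pi_1(Y)$ is an isomorphism.
\end{prop}

\begin{proof}
Since $\pm4i\notin B_1$, Lemma~\ref{lem:slide} shows that $S$ fixes $\mu$.
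By~\eqref{eq:sym}, $\rho^2$ preserves $X_{B_1}$ and normalizes $S$. So $S$ fixes every
$\rho^{2k}_*\mu$. These are the twelve axis meridians, and hence $S$ acts trivially on
$\pi_1(X_{B_1})$. The fixed set in $X_{B_1}$ of a non-trivial element of $S$ is either
$\{O\}$ or a complex line minus a finite set. Now apply Lemma~\ref{lem:quotient}.
\end{proof}

\begin{prop}\label{prop:bundle}
The group $\pi_1(Y)$ has the presentation~\eqref{eq:pres}. The elements $u,v$ form a free
basis of $\ker h_*$, and $\alpha,\beta$ map to a free basis of $\pi_1(\CC\setminus B_1)$.
\end{prop}

\begin{proof}
The fiber $E_t=h^{-1}(t)$ is the curve $s^2=2p^3-6p+t$. For $t\ne\pm4$ the cubic on the right
has distinct roots. So $h:Y\to\CC\setminus B_1$ is a locally trivial bundle of once-punctured
tori. Its base is aspherical, and we get an exact sequence
$$
1\to\pi_1(E_0)\to\pi_1(Y)\to\pi_1(\CC\setminus B_1)\to1.
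$$
For $t=0$ the roots are $0$ and $\pm\sqrt3$. The circles $u,v\subset E_0$ that lie over
$[0,\sqrt3]$ and $[-\sqrt3,0]$ meet only at the origin, where they cross transversally. So
they form a free basis of $\pi_1(E_0)$. As $t$ moves along the real axis to $4$
(resp.~$-4$), the roots $0$ and $\sqrt3$ (resp.~$-\sqrt3$) merge, so $u$ (resp.~$v$) is the
vanishing cycle. By the Picard--Lefschetz formula~\cite{Lamotke}, for a suitable orientation
of $u$, the meridians of $4$ and $-4$ act on $H_1(E_0)=\ZZ u\oplus\ZZ v$ by
\begin{equation}\label{eq:PL}
T_+=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
T_-=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\end{equation}

Lift the inverse of the first meridian to $\alpha\in\pi_1(Y)$, and the second meridian to
$\beta\in\pi_1(Y)$. By Nielsen's theorem \cite[Proposition I.4.5]{LS}, two automorphisms of
$\FF_2$ with the same action on the abelianization differ by an inner automorphism. So, after
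multiplying $\alpha$ and $\beta$ by elements of $\pi_1(E_0)$, we have
$$
\alpha u\alpha^{-1}=u,\qquad \alpha v\alpha^{-1}=u^{-1}v,\qquad
\beta u\beta^{-1}=v^{-1}u,\qquad \beta v\beta^{-1}=v.
$$
Since $\pi_1(\CC\setminus B_1)$ is free, the sequence splits and these four relations present
$\pi_1(Y)$. They are the relations in~\eqref{eq:pres}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:free}, \ref{prop:quotient} and~\ref{prop:bundle} give both groups and
the extension. The elements $u$ and $\alpha$ generate a copy of $\ZZ^2$, so
$\pi_1(X_{B_1})$ is not free. A homeomorphism between the pairs
$(\PP^2,\overline D_j\cup L_\infty)$, $j=1,2$, would identify the two groups, so there is none.

It remains to compare regular neighborhoods. The rank of $H_1(X_{B_2})\cong\ZZ^2$ is the
number of irreducible components of $D_2$. So $F_4$ is irreducible, and by applying $\rho$ so
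is every $F_b$ with $b\in\Sigma$. By section~\ref{sec:pencil}, each
$\overline D_j\cup L_\infty$ therefore consists of a line and two irreducible sextics with
six nodes each. The components meet only at six points, and by~\eqref{eq:infinity} the union
is analytically equivalent to $zw(w-z^6)=0$ at each of them, with $z=0$ the line. Thus the
two curves have the same combinatorial type, which determines the embedding in a regular
neighborhood~\cite{ACT}.
\end{proof}

\section{Other Zariski pairs in the pencil}\label{sec:more}

For a finite set $A\subset\CC\cup\{\infty\}$, let $C_A=\bigcup_{b\in A}\overline F_b$, where
$\overline F_\infty=L_\infty$. Let $B\subset\CC$ have $n\geq1$ elements, and let $N_B$ be the
kernel of $f_*:\pi_1(X_B)\to\pi_1(\CC\setminus B)\cong\FF_n$.

For large $R$, the circle $\ell(\theta)=(Re^{i\theta},0)$ is the inverse of a meridian of
$L_\infty$. So $\pi_1(\PP^2\setminus C_B)$ is the quotient of $\pi_1(X_B)$ by the normal
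closure of $\ell$. The image of $\ell$ under $f$ is $\gamma^6$, where $\gamma$ is a circle
enclosing $B$, and $\gamma$ belongs to a free basis of $\pi_1(\CC\setminus B)$. We obtain an
exact sequence
\begin{equation}\label{eq:proj}
N_B\to\pi_1(\PP^2\setminus C_B)\to\FF_{n-1}*\ZZ_6\to1.
\end{equation}

\subsection{The projective pair}

\begin{thm}[{\cite[Theorem 1.2]{CE}}]\label{thm:proj}
The curves $C_{B_1}$ and $C_{B_2}$ form a Zariski pair, and
$\pi_1(\PP^2\setminus C_{B_2})\cong\ZZ*\ZZ_6\not\cong\pi_1(\PP^2\setminus C_{B_1})$.
\end{thm}

\begin{proof}
The combinatorial types agree as before. Since $N_{B_2}=1$, the group of $C_{B_2}$ is given
by~\eqref{eq:proj}. As in~\cite{CE}, we use that $\ZZ*\ZZ_6$ is Hopfian. It is then enough to
show that $u\in N_{B_1}$ is non-trivial in $\pi_1(\PP^2\setminus C_{B_1})$.

Define $\Theta:\pi_1(Y)\to\ZZ^2\rtimes\SL_2(\ZZ)$ by sending $u,v$ to the basis of $\ZZ^2$
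and $\alpha,\beta$ to $T_+^{-1},T_-$. We have $\psi(\ell)=m^3$, where
$m(\theta)=(0,R^3e^{i\theta})$, and $h(m)=\gamma^2$. So the linear part $M$ of $\Theta(m)$ is
conjugate to $(T_+T_-)^2$. By~\eqref{eq:PL}, $T_+T_-$ has trace $1$, and hence $I+M+M^2=0$.
It follows that $\Theta(m)^3=1$. Thus $\Theta\circ\psi_*$ factors through
$\pi_1(\PP^2\setminus C_{B_1})$, and it does not kill~$u$.
\end{proof}

\subsection{Arbitrary unions of fibers}
Call two distinct points of $\Sigma$ \emph{opposite} if their sum is zero, and
\emph{adjacent} otherwise.

\begin{thm}\label{thm:all}
Let $B\subset\CC$ have $n\ge1$ elements. If $B$ does not contain two opposite points of
$\Sigma$, then $\pi_1(X_B)\cong\FF_n$ and $\pi_1(\PP^2\setminus C_B)\cong\FF_{n-1}*\ZZ_6$.
If it does, then neither group is a free product of cyclic groups.
\end{thm}

\begin{proof}
All the curves $\overline F_b$, $b\in\CC$, are transversal to $L_\infty$. So $f$ is locally
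trivial outside $\Sigma\cup\{0\}$ and Picard--Lefschetz theory applies to it. All the fibers
are reduced and irreducible; for $b\notin\Sigma$ this follows from B\'ezout's theorem, since
$\overline F_b$ has at most one node. For a map with such fibers, Nori's lemma
\cite[Lemma 1.5(C)]{Nori} states that $N_B$ is the image of $\pi_1(F_t)$, for a regular value
$t\notin B$. Hence $N_B$ is finitely generated, and it maps onto $N_{B'}$ when $B'\subset B$.

Suppose that $B$ contains two opposite points. Using $\rho$, assume that $B\supset B_1$. By
the proof of Theorem~\ref{thm:proj}, $N_B$ has non-trivial image in
$\pi_1(\PP^2\setminus C_{B_1})$, and hence in $\pi_1(\PP^2\setminus C_B)$. So each of the two
groups has a non-trivial finitely generated normal subgroup with infinite non-cyclic
quotient. By~\cite{Baumslag}, a non-trivial finitely generated normal subgroup of a free
product of two non-trivial groups has finite index. This proves the second claim.

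For the first claim we must show that $N_B=1$. Using $\rho$ and enlarging $B$, we may assume
that $-4,-4i\notin B$ and $\{0\}\cup B_2\subset B$. Fix a small $\varepsilon>0$, and let
$c\subset F_{-\varepsilon}$ be the vanishing cycle of the node $O$.

We first check that $c$ is null-homotopic in $X_B$. It is the small oval $f=-\varepsilon$ in
the real plane $y=-\bar x$, on which $f=2\operatorname{Re}(x^6)-6|x|^2$. In the real quadrant
$x>0>y$, the only critical point of $f$ is the minimum $f(1,-1)=-4$. The oval
$\delta=\{f=-\varepsilon\}$ in this quadrant is therefore a vanishing cycle along
$[-4,-\varepsilon]$. This path can be perturbed to miss $B$, so $\delta$ is null-homotopic in
$X_B$. The two ovals meet at a single point, which lies on $y=-x$, and their tangent
directions there are $(i,i)$ and $(1,1)$. Hence the monodromy around $0$, a Dehn twist along
$c$, takes $\delta$ to $\delta c^{\pm1}$. This loop is freely homotopic to $\delta$ in $X_B$,
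so $c$ is null-homotopic too.

We finish with a variant of the Addition Lemma of~\cite{CE-free}. Join the points of
$B\setminus B_2$ to infinity by disjoint arcs that avoid $\Sigma$ and $-\varepsilon$. Let
$\Omega$ be the complement of these arcs in $\CC\setminus B_2$. By Van Kampen's theorem,
putting back the fibers over the arc from $0$ kills $c$, and putting back those over the
other arcs has no effect. So $\pi_1(X_{B_2})$ is the quotient of $\pi_1(f^{-1}(\Omega))$ by
the normal closure of $c$. Hence $\pi_1(f^{-1}(\Omega))\to\pi_1(X_B)$ factors through
$\pi_1(X_{B_2})$. There the image of $\pi_1(F_{-\varepsilon})$ is trivial by
Proposition~\ref{prop:free}, so $N_B=1$.
\end{proof}

\begin{cor}[{\cite[Theorem 1.3]{CE}}]\label{cor:list}
For finite sets $A,A'\subset\CC\cup\{\infty\}$, the following are equivalent:
\begin{enumerate}
\item $(C_A,C_{A'})$ is a Zariski pair and $\pi_1(\PP^2\setminus C_A)$ is a free product of
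cyclic groups;
\item $\#A=\#A'$, $A\cap\{0,\infty\}=A'\cap\{0,\infty\}$, the set $A\cap\Sigma$ consists of
two adjacent points, and $A'\cap\Sigma$ consists of two opposite points.
\end{enumerate}
In this case $\pi_1(\PP^2\setminus C_A)$ is $\FF_{\#A-1}$ if $\infty\in A$, and
$\FF_{\#A-1}*\ZZ_6$ otherwise.
\end{cor}

\begin{proof}
By section~\ref{sec:pencil}, the combinatorial type of $C_A$ amounts to the data $\#A$,
$A\cap\{0,\infty\}$ and $\#(A\cap\Sigma)$. So Theorem~\ref{thm:all} gives
$(2)\Rightarrow(1)$ and the groups.

Assume~(1). Then $A$ does not contain two opposite points of $\Sigma$, so
$\#(A'\cap\Sigma)=\#(A\cap\Sigma)\le2$. If $A'$ did not contain two opposite points either,
a power of $\rho$ would make $A\cap\Sigma=A'\cap\Sigma$. Moving the regular values in $A$ to
those in $A'$ would then give an equisingular deformation, and hence
$(\PP^2,C_A)\cong(\PP^2,C_{A'})$. This contradicts~(1), so (2) holds.
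\end{proof}

\end{document}
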